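\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Os}{\Omega_s}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pt}{\partial_t}
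\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Loss of regularity for plaque growth]{Generic loss of regularity in a quasi-stationary fluid-structure interaction problem for plaque growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Navier--Stokes fluid coupled to a growing, quasi-stationary, incompressible neo-Hookean wall in a two-dimensional periodic channel, and show that large growth generically destroys regularity. If the final growth metric has nonpositive curvature and exceeds an explicit threshold, then every $C^1$ equilibrium, however far from the undeformed state, violates Biot's surface stability condition. For a generic smooth growth history with such a limit, no solution starting from rest stays in a compact set of nondegenerate $C^1$ configurations. In finite or infinite time the wall creases, comes into contact, develops unbounded strain or stress, or loses its stability. No external force is applied. The hypotheses hold for growth produced by diffusing macrophages once the exposure to monocytes is large.
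\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}
Abels and Liu \cite{ALc} proved short time existence for a model of plaque growth in which blood interacts with a growing elastic wall that is in equilibrium at each instant. A plaque, however, is the result of large growth over a long time. One therefore wants to know whether solutions remain regular under such growth. We prove that, in the following setting, they generically do not.

Let $\T=\R/L\mathbb{Z}$. The reference configuration of the wall is
\[
\Os=\{X\in\T\times\R:\ a_1(X_1)<X_2<a_2(X_1)\},
\]
where $0<a_1<a_2$ are arbitrary smooth functions. Its lower boundary $\Gamma$ is the interface, its upper boundary $\Gamma_s$ is free, and $N$ is the upward unit normal. The deformation $y(\cdot,t)=\id+u(\cdot,t)$ embeds $\overline{\Os}$ into $\T\times(0,\infty)$. The fluid fills the region $\Omega_f^t$ between $y(\Gamma,t)$ and the rigid wall $\Gamma_0=\T\times\{0\}$. It has density $\rho>0$, viscosity $\nu>0$ and stress $T=2\nu Dv-\pi I$.

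As in \cite{ALc,Yang}, growth is isotropic and enters through the decomposition $\nabla y=F_e\,gI$ of \cite{RHM}, with $\det F_e=1$. The material is neo-Hookean with shear modulus one. Its Cauchy stress is $F_eF_e^\top-pI$, and its Piola stress is
\[
P=\nabla y-p\cof\nabla y.
\]
The system reads
\begin{equation}\label{eq:sys}
\begin{aligned}
\rho(\pt+v\cdot\nabla)v=\Div T,\quad \Div v&=0 &&\text{in }\Omega_f^t,\\
\Div P=0,\quad \det\nabla y&=g^2 &&\text{in }\Os,\\
\pt y=v\circ y,\quad PN&=(T\circ y)(\cof\nabla y)N &&\text{on }\Gamma,\\
v=0\ \text{ on }\Gamma_0,\qquad PN&=0 &&\text{on }\Gamma_s,\\
v=0,\quad y=\id,\quad p&=1 &&\text{at }t=0.
\end{aligned}
\end{equation}
Thus the system starts at rest and free of stress. We prescribe the growth factor $g(X,t)$, which equals $1$ initially and tends to a profile $g_\infty$. Appendix~\ref{app} shows that the profiles created by diffusing macrophages satisfy our hypotheses.

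\subsection{Previous work}
Strong solutions for a viscous fluid interacting with an elastic bulk solid go back to Coutand--Shkoller \cite{CS}. The plaque model of Yang--J\"ager--Neuss-Radu--Richter \cite{Yang} was solved for short times in \cite{ALa,ALb} for a viscoelastic wall and in \cite{ALc} for a quasi-stationary one. For morphoelasticity without a fluid, Davoli--Nik--Stefanelli \cite{DNS} treated a regularized model at large strain. Abels--Blawid--Dolzmann \cite{ABD} recently obtained local well-posedness without regularization near the unstressed state.

Biot \cite{Biot} found that a neo-Hookean half-plane is linearly unstable when its surface stretch is below $1/g_c$, where
\begin{equation}\label{eq:gc}
g_c^3=g_c^2+g_c+1,\qquad g_c\approx1.839.
\end{equation}
See \cite{SS} for the role of such boundary conditions in the second variation. Experiments and computations show sharp creases instead of Biot's smooth wrinkles \cite{GC,HM,JCS}, and weakly nonlinear expansions point the same way \cite{OF,CH}. Lonati--Riccobelli \cite{LR} recently used a numerically optimized competitor to show that the homogeneous state loses strong local minimality at stretch $0.640$. These works concern particular states or branches. They leave open whether the body can escape to some other smooth and stable shape, and we know of no proof that an evolution must lose regularity.

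Maximum principles for planar incompressible elasticity without growth are due to Bauman--Owen--Phillips \cite{BOP}. Our Lemma~\ref{lem:max} is a version of that idea with a curvature term. Generic loss of smoothness is known for the two-dimensional Euler equations \cite{DE,AS}, where it comes from transport. The mechanism here is different.

\subsection{Technical discussions}
The first step is static and involves no smallness. We show that the pressure of any equilibrium is a subsolution of an elliptic equation whose source is minus the curvature of the metric $g_\infty^2\,dX^2$. If this curvature is nonpositive, the pressure is maximal on the boundary, where it equals the inverse square of the surface stretch. On the other hand, a wide wall fits into one period only if the pressure is large somewhere. So every $C^1$ equilibrium is beyond Biot's threshold at some boundary point.

This does not yet force a singularity. The equilibria may form a continuum, their linearizations need not be Fredholm, and a regular solution need not converge. We therefore avoid invariant manifolds. Following the idea of Ekeland's principle \cite{Ek}, we nearly minimize the final energy plus a quadratic penalty over all growth histories with a regular solution. At a near minimizer, a late perturbation of size $\eps$ can release only $O(\eps^2)$ of energy. Dividing by $\eps$ gives a solution of the linearized problem with finite total dissipation. A virial argument of classical type, combined with a localized Biot mode, shows that no such solution exists for a suitable perturbation.

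\subsection{Structure of the paper}
Section~\ref{sec:prelim} introduces the state space and some uniform estimates. The main results and the linearization are given in Section~\ref{sec:main}. Equilibria are studied in Section~\ref{sec:equil} and the linear systems in Section~\ref{sec:lin}. Section~\ref{sec:nonlin} proves the loss of regularity, and Appendix~\ref{app} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $(\nabla w)_{ij}=\partial_jw_i$, $Dw=\frac12(\nabla w+\nabla w^\top)$ and $\nabla^\perp f=(\partial_2f,-\partial_1f)$. The $L^2$ norm in space is $\norm{\cdot}$, and $H^1_\Gamma$ consists of the fields in $H^1(\Os)^2$ that vanish on $\Gamma$. For $2\times2$ matrices,
\begin{equation}\label{eq:alg}
\begin{gathered}
\det F-\det F'=\tfrac12\cof(F+F'):(F-F'),\\
\cof F:F'=\tr F\tr F'-\tr(FF').
\end{gathered}
\end{equation}
Displacements differing by a multiple of $Le_1$ are identified. For an embedding $y$ we set $O_s[y]=y(\Os)$, denote by $O_f[y]$ the region between $\Gamma_0$ and $y(\Gamma)$, and put $O[y]=O_f[y]\cup y(\Gamma)\cup O_s[y]$. Functions on $\Os$ and on $O_s[y]$ are identified through $x=y(X)$. A subscript $x$ marks Eulerian derivatives when needed. Recall that $\Div\cof\nabla y=0$ and $\cof\nabla y:\nabla\vp=\det\nabla y\,\Div_x\vp$.

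\subsection{Function spaces and properties}
A \emph{state} is a pair $(y,p)\in W^{1,\infty}(\Os)^2\times L^\infty(\Os)$. Distances between states are measured by the maximum of the sup norms of $y$, $\nabla y$ and $p$. The second variation of the elastic energy and its coercivity constant for a clamped interface are
\begin{gather*}
Q(\vp)=\int_{\Os}|\nabla\vp|^2-2p\det\nabla\vp\,dX,\\
\mu(y,p)=\inf\{Q(\vp):\ \vp\in H^1_\Gamma,\ \norm{\vp}_{H^1}=1,\ \cof\nabla y:\nabla\vp=0\}.
\end{gather*}
The set of \emph{nondegenerate states} is
\[
\cX=\{(y,p)\in C^1(\overline{\Os})^2\times C(\overline{\Os}):\ y\text{ injective},\ \det\nabla y>0,\ y_2>0,\ \mu(y,p)>0\}.
\]
The condition $\mu>0$ makes the linearized wall problem uniquely solvable for given interface values. It holds at the unstressed state by Korn's inequality, and the linear theory of \cite{ALc} rests on its analogue there. For compact $\cK\subset\cX$ let $\cK_\delta$ be the set of states at distance at most $\delta$ from $\cK$. This set is sequentially weak-$*$ compact.

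\begin{lemma}\label{lem:unif}
Let $\cK\subset\cX$ be compact. There are $\delta_0,C>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $(y^\circ,p^\circ)\in\cK$, and let $F,F',p$ be within $\delta_0$ of $\nabla y^\circ,\nabla y^\circ,p^\circ$ in $L^\infty$. Then $\vp\mapsto\cof F':\nabla\vp$ has a right inverse $L^2\to H^1_\Gamma$ of norm at most $C$. Moreover, all $(w,q)\in H^1\times L^2$ satisfy
\begin{multline*}
\norm{w}_{H^1}+\norm{q}\le C\Big(\norm{w}_{H^{1/2}(\Gamma)}+\norm{\cof F':\nabla w}\\
+\sup_{\vp\in H^1_\Gamma,\ \norm{\vp}_{H^1}\le1}\int_{\Os}(\nabla w-p\cof\nabla w-q\cof F):\nabla\vp\Big).
\end{multline*}
\item Let $(y,p)\in\cK_{\delta_0}$. Then $y$ is bi-Lipschitz with constant $C$, and $O_f[y]$, $O_s[y]$, $O[y]$ are Lipschitz domains. The divergence has a right inverse of norm at most $C$ from $L^2(O[y])$ into the $H^1$ fields vanishing on $\Gamma_0$. For $v=0$ on $\Gamma_0$,
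\[
\norm{v}_{H^1(O_f[y])}+\norm{v\circ y}_{H^{1/2}(\Gamma)}\le C\norm{Dv}_{L^2(O_f[y])}.
\]
\item If $(y,p),(\bar y,\bar p)\in\cK_{\delta_0}$ and $\norm{y-\bar y}_{W^{1,\infty}}\le\delta_0$, there is a bi-Lipschitz map $\Phi$ of $\T\times\R$ that fixes $\Gamma_0$, maps $O_f[\bar y]$ onto $O_f[y]$, and satisfies $\Phi\circ\bar y=y$ and
\[
\norm{\Phi-\id}_\infty\le C\norm{y-\bar y}_\infty,\qquad \norm{\nabla\Phi-I}_\infty\le C\norm{y-\bar y}_{W^{1,\infty}}.
\]
If $y\to\bar y$ uniformly, then $\nabla\Phi\to I$ pointwise in $O_f[\bar y]$.
\item For $\delta>0$ there is $\eta>0$ such that any two states in $\cK_\delta$ with $\norm{y-\bar y}\le\eta$ satisfy $\norm{y-\bar y}_{W^{1,\infty}}\le5\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The embeddings in $\cK$ are uniformly bi-Lipschitz and stay away from $\Gamma_0$. Both properties survive small Lipschitz perturbations. For (iii), consider the function equal to $y\circ\bar y^{-1}-\id$ on $\overline{O_s[\bar y]}$ and to $0$ on $\{x_2\le0\}$. Let $\Phi-\id$ be its Whitney extension \cite[Chapter VI]{Stein}. This extension is linear and bounded in the sup and Lipschitz norms. Off the closed set, its gradient is bounded by $C\norm{y-\bar y}_\infty$ divided by the distance to that set. For small $\delta_0$ this gives (iii).

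Fix a state in $\cK$. On a Lipschitz domain, the divergence maps the fields vanishing on one boundary component onto $L^2$: use Bogovski\u{\i}'s operator and one field with nonzero flux through the other component. Together with $\mu>0$, this gives (i) by the standard theory of saddle point problems \cite{Bre}. The inequalities in (ii) are those of Korn and Poincar\'e and the trace inequality. All these estimates are stable under small $L^\infty$ perturbations of the coefficients and, after composition with $\Phi$, of the domain. A finite covering of $\cK$ yields (i) and (ii).

For (iv), take two sequences in $\cK_\delta$ with $\norm{y_n-\bar y_n}\to0$. Along a subsequence their nearest points in $\cK$ converge to states with deformations $y^\circ,\bar y^\circ$, and $y_n,\bar y_n$ have a common weak-$*$ limit. This limit is within $\delta$ of both $y^\circ$ and $\bar y^\circ$. Hence $\limsup\norm{y_n-\bar y_n}_{W^{1,\infty}}\le4\delta$.
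\end{proof}

\section{Reformulation and main results}\label{sec:main}

\subsection{Weak form and equilibria}
A \emph{global smooth solution} of \eqref{eq:sys} is a solution for $t\ge0$ that is smooth up to the boundaries. Its \emph{orbit} is $\{(y(t),p(t)):t\ge0\}$. Let $\cT=\{\nabla^\perp f:f\in C_c^\infty(\T\times(0,\infty))\}$. Testing \eqref{eq:sys} with $\vp\in\cT$ eliminates both pressures:
\begin{equation}\label{eq:weak}
\frac{d}{dt}\int_{\Omega_f^t}\rho v\cdot\vp+\int_{\Omega_f^t}(2\nu Dv-\rho v\otimes v):\nabla\vp+\int_{\Os}\nabla y:\nabla(\vp\circ y)=0.
\end{equation}

Fix a positive $g_\infty\in C^\infty(\overline{\Os})$. An \emph{equilibrium} is a state with $y$ bi-Lipschitz and
\begin{equation}\label{eq:equil}
\det\nabla y=g_\infty^2,\qquad \int_{\Os}P:\nabla\vp=0\quad\text{for all }\vp\in H^1(\Os)^2.
\end{equation}
We write $B=g_\infty^{-2}\nabla y\nabla y^\top$. If $(y,p)\in C^1\times C^0$, then $Bn=pn$ on the deformed boundary, where $n$ is the normal. Since $\det B=1$, the tangential eigenvalue of $B$ there is $1/p$. In other words, the elastic stretch of the surface is $p^{-1/2}$.

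\subsection{Main results}
We measure the size of $g_\infty$ in two ways. Put
\[
\Lambda_1=\sup\Big(\min\{1,2H/L\}\min_{\T\times[a,a+H]}g_\infty\Big)^2,\qquad
\Lambda_2=\frac{\lambda_1A^2}{12L^2}.
\]
The supremum runs over the bands $\T\times[a,a+H]\subset\Os$, and is $0$ if there are none. Here $A=\int_{\Os}g_\infty^2$, and $\lambda_1$ is the first nonzero Neumann eigenvalue of $-\Delta f=\lambda g_\infty^2f$ in $\Os$. Let $\Lambda_*=\max\{\Lambda_1,\Lambda_2\}$.

\begin{assumption}\label{ass}
The final growth profile satisfies
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $\Delta\log g_\infty\ge0$ in $\Os$, that is, $g_\infty^2\,dX^2$ has nonpositive curvature;
\item $\Lambda_*>g_c^2$, with $g_c$ from \eqref{eq:gc}.
\end{enumerate}
\end{assumption}

For instance, (H2) holds if $g_\infty>g_c$ on a band of height $L/2$. By Proposition~\ref{prop:plaque}, Assumption~\ref{ass} holds in every wall for the plaque produced by a sufficiently large exposure to monocytes.

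\begin{theorem}\label{thm:static}
Assume \textup{(H1)}. Every equilibrium in $C^1(\overline{\Os})^2\times C(\overline{\Os})$ has a boundary point at which $p\ge\Lambda_*$. If also \textup{(H2)} holds, then every such equilibrium is unstable: $Q(\vp)<0$ for some $\vp\in H^1(\Os)^2$ with $\cof\nabla y:\nabla\vp=0$.
\end{theorem}

The first assertion is sharp. For constant $g_\infty$ and a flat wall thicker than $L/2$, the flat equilibrium has $p\equiv g_\infty^2=\Lambda_1$.

We describe a growth history by $h=g^2-g_\infty^2$. Let $\norm{\cdot}_k$ be the norm of $H^k(\Os\times(0,\infty))$, and define
\[
\cG=\{g\in C^\infty(\overline{\Os}\times[0,\infty)):\ g>0,\ g=1\text{ for }t\le1,\ \norm{h}_k<\infty\text{ for all }k\}.
\]
With the topology given by these norms, $\cG$ is open in a closed affine subspace of a Fr\'echet space. It is therefore a Baire space. Each $g\in\cG$ tends to $g_\infty$ with all derivatives.

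\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. For all $g$ outside a meagre subset of $\cG$, system \eqref{eq:sys} has no global smooth solution whose orbit is relatively compact in $\cX$. Thus, for such $g$, either no global smooth solution exists or at least one of the following occurs.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item \emph{Creasing:} there are $t_n\to\infty$ and $X_n,X_n'$ with $|X_n-X_n'|\to0$ such that
\[
\inf_n|(\nabla y,p)(X_n,t_n)-(\nabla y,p)(X_n',t_n)|>0.
\]
\item \emph{Unbounded strain or stress:} $\sup_t(\norm{\nabla y}_\infty+\norm{p}_\infty)=\infty$.
\item \emph{Contact:} $\inf y_2=0$, or $\inf|y(X,t)-y(X',t)|/|X-X'|=0$, with infima over space and time.
\item \emph{Loss of stability of the wall with clamped interface:} $\inf_t\mu(y(t),p(t))\le0$.
\end{enumerate}
\end{theorem}

In cases (a) and (b), the norm of $(\nabla y,p)$ in $C^\alpha$ is unbounded for every $\alpha>0$. No bound on the fluid is assumed, so the loss of regularity takes place in the wall.

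\begin{remark}
The exceptional set can be nonempty, by Proposition~\ref{prop:laminar}. The theorem does not decide whether the breakdown occurs in finite time, nor which alternative occurs. Its proof uses small perturbations of $g$, of either sign, at arbitrarily late times. It uses no existence theory. Three space dimensions and the two-way coupling to the cell equations of \cite{ALc} are not covered.
\end{remark}

\subsection{Linearization}
Let $(y,p)$ be an equilibrium with $y_2>0$, and drop $[y]$ from the notation. Put
\[
H=\{w\in H^1(O)^2:w=0\text{ on }\Gamma_0\},\qquad V=\{w\in H:\Div w=0\}.
\]
Fields in $V$ have periodic stream functions, so $\cT$ is dense in $V$ when $O$ is Lipschitz. In Eulerian variables we define the symmetric forms
\begin{gather*}
\fm(w,\vp)=\rho\int_{O_f}w\cdot\vp,\qquad \fd(w,\vp)=2\nu\int_{O_f}Dw:D\vp,\\
\fk(w,\vp)=\int_{O_s}(\nabla w\,B+p\nabla w^\top):\nabla\vp,
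\end{gather*}
and abbreviate $\fd(w)=\fd(w,w)$, and so on. By \eqref{eq:alg},
\begin{equation}\label{eq:kQ}
\fk(w,\vp)=\int_{\Os}(\nabla w-p\cof\nabla w):\nabla\vp\,dX\qquad\text{if }\Div_x\vp=0.
\end{equation}
Fix $b\in C_c^\infty(0,1)$ with $b\ge0$ and $\int b=1$. Given $\psi\in C_c^\infty(\Os)$, the linear problem for the perturbation $b(t)\psi(X)$ of $g^2$ is to find $w\in H^1_{\rm loc}(\R;H)$, vanishing for $t\le0$, such that
\begin{equation}\label{eq:lin}
\begin{gathered}
\Div w=0\ \text{ in }O_f,\qquad \Div w=b\,\psi/g_\infty^2\ \text{ in }O_s,\\
\tfrac{d}{dt}\fm(w',\vp)+\fd(w',\vp)+\fk(w,\vp)=0\quad\text{in }\cD'(\R)\text{ for all }\vp\in V.
\end{gathered}
\end{equation}

\section{Analysis of the equilibria}\label{sec:equil}
In this section we write $g=g_\infty$ and $F=\nabla y$.

\subsection{A maximum principle for the pressure}

\begin{lemma}\label{lem:max}
Assume \textup{(H1)}, and let $(y,p)\in C^1\times C^0$ be an equilibrium. Then $y$ and $p$ are smooth in $\Os$, and $p$ attains its maximum on $\partial\Os$.
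\end{lemma}

\begin{proof}
Difference quotients of $(y,p)$ solve a linear system in divergence form. Since $F$ and $p$ are continuous, on a small ball this system is a small perturbation of
\[
(w,q)\mapsto(\Delta w-(\cof F_0)\nabla q,\ \cof F_0:\nabla w),
\]
with $F_0$ constant and invertible. This operator is elliptic in the sense of Douglis--Nirenberg. Its interior $L^4$ estimate gives $(F,p)\in W^{1,4}_{\rm loc}\subset C^{1/2}_{\rm loc}$. The interior Schauder estimates for Stokes-type systems \cite{GM} then give smoothness by induction.

The equation $\Div P=0$ reads $\Delta y=(\cof F)\nabla p=g^2\nabla_xp$. Its Eulerian divergence is
\[
\Div_x(g^2\nabla_xp)=\tr(F^{-1}\Delta F)=\Delta\log\det F+\tr M_1^2+\tr M_2^2,
\]
where $M_k=F^{-1}\partial_kF$. Write
\[
F^{-1}\partial_1^2y=(\alpha_1,\alpha_2),\qquad F^{-1}\partial_1\partial_2y=(\beta_1,\beta_2),\qquad F^{-1}\Delta y=(f_1,f_2).
\]
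Then
\[
M_1=\begin{pmatrix}\alpha_1&\beta_1\\ \alpha_2&\beta_2\end{pmatrix},\qquad
M_2=\begin{pmatrix}\beta_1&f_1-\alpha_1\\ \beta_2&f_2-\alpha_2\end{pmatrix},
\]
and therefore
\begin{multline*}
\Div_x(g^2\nabla_xp)-2\beta_2f_1-(f_2-2\alpha_2)f_2\\
=2\Delta\log g+(\alpha_1-\beta_2)^2+(\alpha_2+\beta_1)^2\ge0.
\end{multline*}
Since $f=g^2F^{-1}\nabla_xp$, the left side is an elliptic operator applied to $p$, with locally bounded coefficients and no term of order zero. The strong maximum principle finishes the proof.
\end{proof}

\subsection{Lower bounds for the pressure}

\begin{lemma}\label{lem:lower}
Every equilibrium in $C^1\times C^0$ satisfies $\Lambda:=\max p\ge\Lambda_*$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be continuous on $\R$. Testing \eqref{eq:equil} with $e_2\int_0^{y_2}\chi$ gives
\begin{equation}\label{eq:sec}
\int_{\Os}\chi(y_2)|\nabla y_2|^2=\int_{\Os}\chi(y_2)\,p\,g^2\le\Lambda\int_{\Os}\chi(y_2)\,g^2.
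\end{equation}
In particular $\Lambda>0$. Since $y$ is injective, the image of the measure $g^2dX$ under $y_2$ has density at most $L$. Its mass is $A$, so
\[
\int_{\Os}(y_2-c)^2g^2\ge\frac{A^3}{12L^2}\qquad\text{for every }c\in\R.
\]
With $\chi=1$, the definition of $\lambda_1$ gives $\Lambda A\ge\lambda_1A^3/(12L^2)$. Hence $\Lambda\ge\Lambda_2$.

Next let $\ell(s)=\int_{\Os\cap\{y_2=s\}}g\,d\mathcal H^1$. By the coarea formula, the Cauchy--Schwarz inequality and \eqref{eq:sec},
\[
\int\chi\ell\,ds\le\sqrt\Lambda\int_{\Os}\chi(y_2)g^2\le\sqrt\Lambda\,L\int\chi\,ds.
\]
As $y_2$ has no critical points, $\ell$ is lower semicontinuous. So $\ell(s)\le\sqrt\Lambda\,L$ for every $s$.

On a band $\T\times[a,a+H]\subset\Os$ put
\[
s_0=\max_{X_2}\min_{X_1}y_2,\qquad s_1=\min_{X_2}\max_{X_1}y_2.
\]
If $s_0\ge s_1$, the level set $\{y_2=s_0\}$ meets every vertical segment of the band, and its length there is at least $L$. If $s_0<s_1$, a level between $s_0$ and $s_1$ meets every horizontal circle twice, and its length is at least $2H$. Thus $\min\{L,2H\}\min g\le\sqrt\Lambda\,L$, with the minimum of $g$ taken over the band. This is $\Lambda\ge\Lambda_1$.
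\end{proof}

Lemmas~\ref{lem:max} and \ref{lem:lower} prove the first assertion of Theorem~\ref{thm:static}. The second follows from Lemma~\ref{lem:quasi}(i) below.

\subsection{Compactness}

\begin{lemma}\label{lem:comp}
Let $\cK$ and $\delta_0$ be as in Lemma~\ref{lem:unif}, and let $\delta\le\delta_0/10$. Every sequence of equilibria in $\cK_\delta$ has a subsequence that converges in $H^1\times L^2$ to an equilibrium in $\cK_\delta$ and stays within distance $4\delta$ of it.
\end{lemma}

\begin{proof}
We may assume that $(y_j,p_j)$ converges weakly-$*$, that $P_j$ converges weakly in $L^2$, and that all terms are within $2\delta$ of one point of $\cK$. For $w=y_j-y_l$ and $q=p_j-p_l$ we have
\[
P_j-P_l=\nabla w-p_l\cof\nabla w-q\cof F_j,\qquad \cof(F_j+F_l):\nabla w=0.
\]
Apply Lemma~\ref{lem:unif}(i) to $(\chi w,\chi q)$ with $\chi\in C_c^\infty(\Os)$. Using \eqref{eq:equil},
\[
\norm{\chi w}_{H^1}+\norm{\chi q}\le C_\chi\norm{w}+C\norm{(P_j-P_l)\nabla\chi}_{(H^1)'}.
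\]
The right side tends to zero by Rellich's theorem. Since the sequence is bounded in $W^{1,\infty}\times L^\infty$, it converges in $H^1\times L^2$, and \eqref{eq:equil} passes to the limit.
\end{proof}

\section{Analysis of the linear systems}\label{sec:lin}

\subsection{A growing mode in the plane}
The following is Biot's computation with a viscous fluid attached.

\begin{lemma}\label{lem:mode}
Let $\Lambda>g_c^2$ and $B_0=\operatorname{diag}(\Lambda^{-1},\Lambda)$. There are $\omega>0$, a divergence free $\phi\in H^1(\R^2)^2$ and $q\in L^2(\R^2)$, all continuous in $\Lambda$, such that
\[
\Sigma=\begin{cases}\nabla\phi\,B_0+\Lambda\nabla\phi^\top-qI,&x_2>0,\\ 2\nu\omega D\phi-qI,&x_2<0,\end{cases}
\]
is divergence free in $\R^2$. Moreover $\norm{q}_{L^2(x_2>0)}=1$ and
\begin{equation}\label{eq:neg}
\int_{x_2>0}(\nabla\phi\,B_0+\Lambda\nabla\phi^\top):\nabla\phi<0.
\end{equation}
\end{lemma}

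\begin{proof}
Let $s=1/\Lambda$. We first find a periodic mode $\phi=\nabla^\perp f$. In $x_2>0$ take
\[
f=e^{ix_1}(c_1e^{-x_2}+c_2e^{-sx_2}),\qquad q=i(\Lambda-s)c_1e^{ix_1-x_2}.
\]
Then $\Div\Sigma=0$ there. On $x_2=0$, omitting the factor $e^{ix_1}$,
\begin{gather*}
\phi=-\big(c_1+sc_2,\ i(c_1+c_2)\big),\\
\Sigma e_2=\Lambda\big(2c_1+(1+s^2)c_2,\ i((1+s^2)c_1+2sc_2)\big).
\end{gather*}
In $x_2<0$ take $f=(c_3+c_4x_2)e^{ix_1+x_2}$ and $q=-2i\nu\omega c_4e^{ix_1+x_2}$, with $c_3,c_4$ chosen so that $\phi$ is continuous. Then $\Div\Sigma=0$ there, and $\Sigma e_2=2\nu\omega\phi$ on $x_2=0$. With $\tau=2\nu\omega s$, the tractions match if and only if
\[
(2+\tau)c_1+(1+s^2+\tau s)c_2=0,\qquad (1+s^2+\tau)c_1+(2s+\tau)c_2=0.
\]
The determinant equals
\[
(1-s)\big(\tau^2+(1+s)^2\tau+s^3+s^2+3s-1\big).
\]
The polynomial $s^3+s^2+3s-1$ is increasing. It vanishes at $s=g_c^{-2}$, because
\[
(1-s)(s^3+s^2+3s-1)=4s-(1+s^2)^2
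\]
and \eqref{eq:gc} gives $1+g_c^{-4}=2/g_c$. So there is exactly one root $\tau>0$. We take $c_1=1+s^2+\tau s\ne0$ and $c_2=-(2+\tau)$.

For every $\kappa>0$, the pair $(f(\kappa x),\kappa^2q(\kappa x))$ is a mode with the same $\omega$. Integrate over $\kappa$ against a fixed nonzero weight in $C_c^\infty(1,2)$ and take real parts. The resulting fields decay rapidly. The pressure does not vanish in $x_2>0$, so it can be normalized, and $\phi$ does not vanish on $x_2=0$. Testing $\Div\Sigma=0$ with $\phi$ shows that the integral in \eqref{eq:neg} equals $-2\nu\omega\int_{x_2<0}|D\phi|^2<0$.
\end{proof}

\subsection{Localization at a boundary point}

\begin{lemma}\label{lem:quasi}
Let $(y,p)\in C^1\times C^0$ be an equilibrium with $\Lambda=p(X_0)>g_c^2$ at some $X_0\in\partial\Os$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is $\vp\in H^1(\Os)^2$, vanishing on the boundary component not containing $X_0$, with $\cof\nabla y:\nabla\vp=0$ and $Q(\vp)<0$.
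\item Suppose $X_0\in\Gamma$ and $y_2>0$, and let $\omega,\phi,q$ be as in Lemma~\ref{lem:mode}. There are $\phi_n\in V$ and $q_n\in L^2(O)$ with
\[
\norm{\phi_n}_{H^1}\to\norm{\nabla\phi},\qquad \norm{q_n}\to\norm{q},\qquad \norm{q_n}_{L^2(O_s)}\to1,
\]
such that, uniformly for $w\in H$ with $\norm{w}_{H^1}\le1$,
\begin{equation}\label{eq:quasi}
\omega^2\fm(w,\phi_n)+\omega\fd(w,\phi_n)+\fk(w,\phi_n)-\int_Oq_n\Div w\to0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Use Cartesian coordinates centered at $y(X_0)$ in which $e_2$ is the normal pointing into the wall. Then $B(0)=B_0$ and $p(0)=\Lambda$. Let $\Psi$ be a local $C^1$ chart with $\Psi(0)=0$ and $\nabla\Psi(0)=I$ that maps the wall into $\{x_2>0\}$ and its boundary into $\{x_2=0\}$. With a cutoff $\chi$ equal to $1$ near $0$, put
\[
\tilde\phi_n=\chi\,\phi(n\Psi),\qquad q_n=n\chi\,q(n\Psi).
\]
The functions $\nabla\tilde\phi_n$ and $q_n$ are bounded in $L^2$ and concentrate at $0$. Hence $B$, $p$, $\nabla\Psi$ and $\chi$ may be replaced by their values at $0$, with errors that tend to zero in $L^2$. In particular $\tilde\phi_n\to0$ and $\Div\tilde\phi_n\to0$ in $L^2$.

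For (i), restrict $\tilde\phi_n$ to $O_s$. Remove its divergence by a field that vanishes on the other boundary component and tends to zero in $H^1$. By \eqref{eq:kQ}, the value of $Q$ on the result tends to the integral in \eqref{eq:neg}.

For (ii), remove the divergence by a field tending to zero in $H$, and call the result $\phi_n$. After the change of variables $z=\Psi(x)$, the expression in \eqref{eq:quasi} equals
\[
\int_{\R^2}n\Sigma(nz):\nabla\big((\chi w)\circ\Psi^{-1}\big)\,dz+o(1)\norm{w}_{H^1}.
\]
The integral vanishes because $\Div\Sigma=0$.
\end{proof}

\subsection{Infinite dissipation}

\begin{proposition}\label{prop:lin}
Let Assumption~\ref{ass} hold and let $\cK\subset\cX$ be compact. There is $\delta=\delta(\cK)\in(0,\delta_0/10]$ with the following property. Let $(y_*,p_*)\in\cK_\delta$ be an equilibrium within distance $4\delta$ of an equilibrium $(y_e,p_e)\in\cX\cap\cK_\delta$. Then there is $\psi\in C_c^\infty(\Os)$ such that problem \eqref{eq:lin} at $(y_*,p_*)$ has no solution with $\int_0^\infty\fd(w')\,dt<\infty$.
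\end{proposition}

\begin{proof}
Constants in this proof depend only on $\cK$, $b$ and the fixed data. They do not depend on $\delta$ or on the equilibria.

\emph{Step 1: Choice of $\psi$.} By Lemmas~\ref{lem:max} and \ref{lem:lower}, there is $X_0\in\partial\Os$ with $\Lambda_*\le p_e(X_0)\le C$. Since $\mu(y_e,p_e)>0$, Lemma~\ref{lem:quasi}(i) rules out $X_0\in\Gamma_s$. So Lemma~\ref{lem:quasi}(ii) applies at $(y_e,p_e)$, and $C^{-1}\le\omega\le C$.

Take $n$ large and transport $(\phi_n,q_n)$ to $O[y_*]$ by the map $\Phi$ of Lemma~\ref{lem:unif}(iii). All forms change by $O(\delta)$. After correcting the divergence by Lemma~\ref{lem:unif}(ii), we obtain $\phi_*\in V$ and $q_*$ with $\norm{q_*}_{L^2(O_s)}\ge\frac34$ and
\begin{equation}\label{eq:qstar}
\Big|\omega^2\fm(w,\phi_*)+\omega\fd(w,\phi_*)+\fk(w,\phi_*)-\int_Oq_*\Div w\Big|\le C\delta\norm{w}_{H^1}
\end{equation}
for all $w\in H$. From now on all forms refer to $(y_*,p_*)$. Choose $\psi\in C_c^\infty(\Os)$ so that $\tilde\psi=\psi/g_\infty^2$, regarded as a function on $O$ that vanishes in $O_f$, satisfies $\norm{\tilde\psi}\le1$ and $\int q_*\tilde\psi\ge\frac12$.

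\emph{Step 2: Finite dissipation implies a uniform bound.} Suppose that $w$ solves \eqref{eq:lin} with finite dissipation. Replace $w$ by its convolution with $b$ in time. Then $w$ is smooth in $t$, and $\Div w=\tilde b\tilde\psi$, where $\tilde b=b*b$ is supported in $(0,2)$. Let $J=\int_0^\infty\fd(w')\,dt<\infty$.

Testing with fields in $V$ that vanish in $O_f$ gives $\fk(w,\vp)=0$ for all divergence free $\vp\in H^1_\Gamma$. By \eqref{eq:kQ} and the surjectivity in Lemma~\ref{lem:unif}(i), there is a pressure for which the supremum in that lemma vanishes. Together with Korn's inequality this yields
\begin{equation}\label{eq:wbound}
\norm{w(t)}_{H^1}\le C\big(\fd(w(t))^{1/2}+1\big)\le C\big(\sqrt{tJ}+1\big).
\end{equation}
Choose $R\in H$, vanishing in $O_f$, with $\Div R=\tilde\psi$ and $\norm{R}_{H^1}\le C$. Testing with $w'-\tilde b'R\in V$ shows that $e=\frac12\fm(w')+\frac12\fk(w)$ satisfies
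\begin{equation}\label{eq:linen}
e'=-\fd(w')+\tilde b'\,\fk(w,R).
\end{equation}
For $t\ge2$ the energy $e$ is nonincreasing and $w\in V$. Testing with $w$ gives
\[
\frac{d}{dt}\Big(\fm(w',w)+\frac12\fd(w)\Big)=\fm(w')-\fk(w)\ge-2e.
\]
If $e(t_0)<0$ for some $t_0\ge2$, the bracket grows at least linearly. But $J<\infty$ implies $\fd(w(t))=o(t)$. It also implies $\fm(w',w)=o(\sqrt t)$ along a sequence of times on which $\fd(w')\to0$. This is a contradiction, so $e\ge0$ on $[2,\infty)$.

Integrating \eqref{eq:linen} and using \eqref{eq:wbound} gives $J\le C(\sqrt J+1)$. Hence $J\le C$.

\emph{Step 3: Contradiction.} By \eqref{eq:wbound}, the Laplace transform $\hat w=\int_0^\infty e^{-\omega t}w\,dt$ satisfies $\norm{\hat w}_{H^1}\le C$. Transforming \eqref{eq:lin} gives
\[
\omega^2\fm(\hat w,\phi_*)+\omega\fd(\hat w,\phi_*)+\fk(\hat w,\phi_*)=0,\qquad
\Div\hat w=\tilde\psi\int e^{-\omega t}\tilde b\,dt.
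\]
Thus \eqref{eq:qstar} implies $\frac12e^{-2\omega}\le C\delta$. This is false if $\delta$ is small.
\end{proof}

\section{Nonlinear loss of regularity}\label{sec:nonlin}
Fix a compact set $\cK\subset\cX$ and $\delta=\delta(\cK)$. Let $\cA(\cK)$ be the set of histories in $\cG$ that admit a global smooth solution whose orbit is relatively compact in $\cX$ and contained in $\cK_\delta$. We identify $g$ with $h=g^2-g_\infty^2$. For such a solution put
\[
\cD=2\nu\int_{\Omega_f^t}|Dv|^2,\qquad
\cE=\frac\rho2\int_{\Omega_f^t}|v|^2+\int_{\Os}\Big(\frac12|\nabla y|^2-ph\Big).
\]

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
For $h\in\cA(\cK)$, and with $C$ independent of $h$,
\begin{gather}
\norm{\pt y}_{H^1}+\norm{\pt p}\le C\big(\cD^{1/2}+\norm{\pt h}\big),\label{eq:yt}\\
\cE'\le-\tfrac12\cD+C\big(\norm{h}^2+\norm{\pt h}^2\big).\label{eq:en}
\end{gather}
The limit $E_\infty(h)=\lim_{t\to\infty}\cE(t)$ exists. Along some $t_n\to\infty$ we have $\norm{v(t_n)}\to0$, and $(y,p)(t_n)$ converges in $\cX$ to an equilibrium $(y_e,p_e)\in\cK_\delta$ with $E_\infty(h)=\frac12\int|\nabla y_e|^2$.
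\end{lemma}

\begin{proof}
Differentiate the wall equations in time. Lemma~\ref{lem:unif}(i), (ii) and the condition $\pt y=v\circ y$ give \eqref{eq:yt}. Testing \eqref{eq:sys} with $v$ and $\pt y$ gives
\[
\frac{d}{dt}\Big(\frac\rho2\int|v|^2+\frac12\int|\nabla y|^2\Big)=-\cD+\int p\,\pt h.
\]
So $\cE'=-\cD-\int h\,\pt p$, and \eqref{eq:en} follows from \eqref{eq:yt}. Since $\cE$ is bounded below, it converges, and $\int_0^\infty\cD<\infty$.

Choose $t_n\to\infty$ with $\cD(t_n)\to0$ and $(y,p)(t_n)\to(y_e,p_e)$ in $\cX$. Then $\det\nabla y_e=g_\infty^2$, and the formula for $E_\infty(h)$ holds. By \eqref{eq:yt}, the states converge to $(y_e,p_e)$ in $H^1\times L^2$ uniformly on $[t_n,t_n+1]$. Passing to the limit in \eqref{eq:weak} on these intervals shows that $\int P_e:\nabla\vp=0$ for $\vp\in\cT\circ y_e$. The same identity holds for $\vp\in H^1_\Gamma$ and for constants.

These three classes span a dense subspace of $H^1$. Indeed, given a field on $O_s[y_e]$, subtract a multiple of $e_2$ to cancel its flux through $y_e(\Gamma)$. Then subtract a field in $H^1_\Gamma$ with the same divergence. The remainder is $\nabla^\perp f$ with a periodic $f\in H^2(O_s[y_e])$, and is a limit of elements of $\cT$. Hence \eqref{eq:equil} holds.
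\end{proof}

\subsection{Lipschitz estimates}

\begin{lemma}\label{lem:stab}
Let $\bar h\in\cA(\cK)$ and $t_*>0$. Suppose $h\in\cA(\cK)$ tends to $\bar h$ in $H^1(\Os\times(0,t_*))$. Then at time $t_*$ we have $(y,p)\to(\bar y,\bar p)$ in $H^1\times L^2$, $\norm{v}\to\norm{\bar v}$ and $\cE\to\bar\cE$. For $h=\bar h$ the two solutions coincide.
\end{lemma}

\begin{proof}
Constants may depend on the barred solution and on $t_*$. Extend the stream function of $\bar v$ and the pressure $\bar\pi$ smoothly to all $x$, for $t\in[0,t_*]$. The residual
\[
f=\rho(\pt+\bar v\cdot\nabla)\bar v-\Div\bar T
\]
vanishes in $O_f[\bar y]$, so $|f|\le C\dist(\cdot,O_f[\bar y])^2$ above $\Gamma_0$. Put $w=y-\bar y$, $q=p-\bar p$ and $z=v-\bar v$.

As long as $\norm{w}\le\eta$, Lemma~\ref{lem:unif}(iv) gives $\norm{w}_{W^{1,\infty}}\le5\delta$. As in the proof of Lemma~\ref{lem:comp}, part (i) of Lemma~\ref{lem:unif} then yields
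\begin{equation}\label{eq:wq}
\norm{w}_{H^1}+\norm{q}\le CY,\qquad Y:=\norm{w}_{H^{1/2}(\Gamma)}+\norm{h-\bar h}.
\end{equation}
By part (iii), $|f|\le C\norm{w}_\infty^2$ in $\Omega_f^t$. Since $w$ is uniformly Lipschitz and the dimension is two, $\norm{w}_\infty^2\le C\norm{w}\le CY$.

Subtract the two momentum equations in $\Omega_f^t$ and test with $z$:
\[
\frac\rho2\frac{d}{dt}\norm{z}^2+2\nu\norm{Dz}^2=-\int_{\Omega_f^t}(\rho\,z\cdot\nabla\bar v+f)\cdot z+\int_\Gamma SN\cdot(z\circ y),
\]
where
\[
S=P-\bar P-(\bar T\circ y)\cof\nabla y+(\bar T\circ\bar y)\cof\nabla\bar y\quad\text{in }\Os.
\]
Piola's identity gives
\[
\Div S=\bar g^2(\Div\bar T)\circ\bar y-g^2(\Div\bar T)\circ y.
\]
So $\norm{S}+\norm{\Div S}\le CY$ by \eqref{eq:wq}, and the boundary term is at most $CY\norm{Dz}$.

On $\Gamma$ we have $\pt w=z\circ y+\bar v\circ y-\bar v\circ\bar y$. Hence $\norm{\pt w}_{H^{1/2}(\Gamma)}\le C(\norm{Dz}+Y)$. Altogether $G=\rho\norm{z}^2+\norm{w}^2_{H^{1/2}(\Gamma)}$ satisfies
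\[
G'\le C\big(G+\norm{h-\bar h}^2\big),\qquad G(0)=0.
\]
By Gronwall's lemma and \eqref{eq:wq}, the condition $\norm{w}\le\eta$ persists up to $t_*$ when $h$ is close to $\bar h$, and $z,w,q$ tend to zero. The assertions follow.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:nowhere}
The set $\cA=\cA(\cK)$ is nowhere dense in $\cG$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $h_0\in\cA$, $k\ge2$ and $r>0$ such that every smooth $h$ with all $\norm{h}_l$ finite, $h=h_0$ for $t\le1$ and $\norm{h-h_0}_k<r$ belongs to $\cG$ and to the closure of $\cA$.

\emph{Step 1: Near minimizers.} We have $0\le E_\infty\le C_0$ on $\cA$. Fix $\Theta$ with $\Theta r^2/4>C_0+1$, and define
\[
\cF(h)=E_\infty(h)+\Theta\norm{h-h_0}_k^2,\qquad h\in\cA.
\]
Choose $h_j\in\cA$ with $\cF(h_j)\le\inf\cF+1/j$. Since $\cF(h_0)\le C_0$, we have $\norm{h_j-h_0}_k<r/2$.

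Lemma~\ref{lem:energy} associates with each $h_j$ an equilibrium in $\cX\cap\cK_\delta$. By Lemma~\ref{lem:comp} we may assume that these equilibria converge in $H^1\times L^2$ to an equilibrium $(y_*,p_*)$ to which Proposition~\ref{prop:lin} applies. Let $\psi$ be given by that proposition. Write $v_j,y_j,\cE_j$ for the solution with history $h_j$. By Lemma~\ref{lem:energy} there are times $t_j\ge1$ such that
\begin{multline*}
\eta_j:=\frac1j+\norm{v_j(t_j)}+\norm{y_j(t_j)-y_*}_{H^1}+|\cE_j(t_j)-E_\infty(h_j)|\\
+\norm{h_j}_{H^k(\Os\times(t_j,\infty))}+\norm{h_0}_{H^k(\Os\times(t_j,\infty))}\to0.
\end{multline*}

\emph{Step 2: A late perturbation.} Put $\eps_j=\eta_j^{1/4}$ and $\kappa_j(X,t)=b(t-t_j)\psi(X)$. For large $j$, the history $h_j+\eps_j\kappa_j$ lies in the closure of $\cA$. It agrees with $h_j$ up to time $t_j$. By Lemma~\ref{lem:stab} there is $\tilde h_j\in\cA$ with $\norm{\tilde h_j-h_j-\eps_j\kappa_j}_k\le\eta_j$ whose solution satisfies
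\begin{equation}\label{eq:start}
\norm{\tilde v_j(t_j)}+\norm{\tilde y_j(t_j)-y_*}_{H^1}+|\tilde\cE_j(t_j)-E_\infty(h_j)|\le2\eta_j.
\end{equation}
The $H^k$ scalar product of $h_j-h_0$ and $\kappa_j$ is $O(\eta_j)$. Hence
\[
\norm{\tilde h_j-h_0}_k^2\le\norm{h_j-h_0}_k^2+C\eps_j^2,
\]
where $C$ now denotes constants independent of $j$. From $\cF(\tilde h_j)\ge\cF(h_j)-1/j$ we obtain
\[
E_\infty(\tilde h_j)\ge E_\infty(h_j)-C\eps_j^2.
\]
Integrating \eqref{eq:en} over $(t_j,\infty)$ and using \eqref{eq:start}, we conclude that
\begin{equation}\label{eq:diss}
\int_{t_j}^\infty\tilde\cD_j\,dt\le C\eps_j^2.
\end{equation}

\emph{Step 3: Passage to the linear problem.} Shift $t_j$ to $0$ and put $w_j=(\tilde y_j-y_*)/\eps_j$. By \eqref{eq:start}, $w_j(0)\to0$ in $H^1$. By \eqref{eq:yt} and \eqref{eq:diss}, $\pt w_j$ is bounded in $L^2(0,\infty;H^1(\Os))$. So on bounded time intervals $\tilde y_j\to y_*$ uniformly and in $H^1$.

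By Lemma~\ref{lem:unif}(iii) and (iv), on each bounded time interval and for large $j$ there are maps $\Phi_j(t)\colon O_f[y_*]\to O_f[\tilde y_j(t)]$. They tend to the identity uniformly, and their gradients are bounded and tend to $I$ pointwise. The fields $U_j=\eps_j^{-1}\tilde v_j\circ\Phi_j$ are bounded in $L^2_{\rm loc}([0,\infty);H^1(O_f[y_*]))$, and $U_j\circ y_*=\pt w_j$ on $\Gamma$.

Let $U$ and $w_s$ be weak limits of $U_j$ and $w_j$ along a subsequence. Define $w=\int_0^tU$ in $O_f[y_*]$ and $w=w_s$ in $O_s[y_*]$, and extend by zero to $t<0$. The traces match, so $w\in H^1_{\rm loc}(\R;H)$. Changing variables by $\Phi_j$ gives $\Div U=0$. By \eqref{eq:diss} and lower semicontinuity,
\begin{equation}\label{eq:fin}
\int_0^\infty\fd(w')\,dt<\infty.
\end{equation}
By \eqref{eq:alg},
\[
\tfrac12\cof(\nabla\tilde y_j+\nabla y_*):\nabla w_j=\tilde h_j/\eps_j\to b\psi.
\]
Thus $w$ satisfies the divergence conditions in \eqref{eq:lin}.

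Now divide \eqref{eq:weak} by $\eps_j$ and integrate against a function in $C_c^\infty([0,\infty))$. The initial term tends to zero by \eqref{eq:start}, and the convective term is $O(\eps_j)$. The other fluid terms converge to those in \eqref{eq:lin}. Since $\int\nabla y_*:\nabla(\vp\circ y_*)=0$, the elastic term converges weakly in time to
\[
\int_{\Os}\nabla w:\nabla(\vp\circ y_*)+\nabla y_*:\nabla\big((\nabla\vp\circ y_*)w\big)\,dX.
\]
By \eqref{eq:equil} and $\Div\vp=0$, the second summand contributes
\[
\int_{O_s}p_*\Div_x(\nabla_x\vp\,w)\,dx=\int_{O_s}p_*\tr(\nabla_x\vp\,\nabla_xw)\,dx.
\]
So the limit is $\fk(w,\vp)$. Since $\cT$ is dense in $V$, the field $w$ solves \eqref{eq:lin} on $\R$. In view of \eqref{eq:fin}, this contradicts Proposition~\ref{prop:lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The nonempty compact subsets of $\cX$ form a separable metric space under the Hausdorff distance. The open balls of radius $\delta(\cK)$ about each $\cK$ cover this space. Countably many of them suffice, with centers $\cK^1,\cK^2,\dots$. Every relatively compact orbit is therefore contained in some $\cK^i_{\delta(\cK^i)}$. By Proposition~\ref{prop:nowhere}, the corresponding histories lie in the meagre set $\bigcup_i\cA(\cK^i)$.

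It remains to check that a global smooth solution for which (a)--(d) all fail has a relatively compact orbit. The fluid area is conserved and (b) fails, so $y_2$ is bounded. By the Arzel\`a--Ascoli theorem the orbit is relatively compact in $C^1\times C^0$. As (c) fails, every limit is an embedding with $y_2>0$ and $\det\nabla y>0$. A field admissible for $\mu$ at a limit becomes admissible at nearby states after a small correction of its divergence. Hence $\mu$ is upper semicontinuous, and every limit has $\mu>0$ because (d) fails.
\end{proof}

\appendix
\section{Examples of growth}\label{app}

\subsection{Growth driven by macrophages}
Let $c$ be the concentration of macrophages in the wall and $c_f$ that of monocytes at the interface. We use the reaction and growth laws of \cite{ALc}, with two simplifications: diffusion is isotropic in the grown unstressed material, and the permeability $\zeta$ refers to the reference length. With positive constants $D,\beta,\gamma,\zeta$, the equations are
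\begin{gather*}
\pt(g^2c)=D\Delta c-\beta g^2c,\qquad \pt\log g^2=\gamma\beta c\quad\text{in }\Os,\\
-D\partial_Nc=\zeta(c_f-c)\ \text{ on }\Gamma,\qquad \partial_Nc=0\ \text{ on }\Gamma_s.
\end{gather*}
Suppose that $c=0$ and $g=1$ initially, and that $c$ decays integrably in time. Write the total exposure as $\gamma\beta\int_0^\infty c_f\,dt=\theta m$. Integration in time shows that $U=\log g_\infty^2$ solves
\begin{equation}\label{eq:U}
\begin{gathered}
D\Delta U=\beta(e^U-1)\ \text{ in }\Os,\\
-D\partial_NU+\zeta U=\zeta\theta m\ \text{ on }\Gamma,\qquad \partial_NU=0\ \text{ on }\Gamma_s.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:plaque}
Let $m\in C^\infty(\Gamma)$ be nonnegative and not identically zero. For all sufficiently large $\theta$, the solution of \eqref{eq:U} defines a profile $g_\infty=e^{U/2}$ that satisfies Assumption~\ref{ass}.
\end{proposition}

\begin{proof}
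Let $d$ be smooth, equal to $\dist(\cdot,\Gamma)$ near $\Gamma$, positive off $\Gamma$, and constant near $\Gamma_s$. Put
\[
\bar U=2\log\frac{C_1}{d+\eta},\qquad \eta=\frac1{C_2\theta}\le1.
\]
Then $\Delta\bar U\le C(d+\eta)^{-2}$ in $\Os$ and $-\partial_N\bar U=2/\eta$ on $\Gamma$. So $\bar U$ is a nonnegative supersolution if $C_1$ and $C_2$ are large, independently of $\theta\ge1$. Since $0$ is a subsolution and the problem is monotone, \eqref{eq:U} has a unique smooth solution, and $0\le U\le\bar U$. In particular $\Delta U\ge0$, which is (H1).

Integrating \eqref{eq:U} gives
\[
A\ge\frac\zeta\beta\int_\Gamma(\theta m-U)\ge c\theta-C\log\theta
\]
with some $c>0$. The trace inequality on the curves parallel to $\Gamma$ gives
\[
\int_{\Os}f^2e^U\le C\int_{\Os}\frac{f^2}{(d+\eta)^2}\le C\theta\norm{f}_{H^1}^2.
\]
By Poincar\'e's inequality, $\lambda_1\ge1/(C\theta)$. Hence $\Lambda_2\to\infty$ as $\theta\to\infty$.
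\end{proof}

\subsection{Laminar solutions}

\begin{proposition}\label{prop:laminar}
Let $\Os=\T\times(1,2)$ and $g=e^{a(t)(2-X_2)}$. Here $a\ge0$ is smooth, vanishes for $t\le1$, and equals $a_\infty$ for $t\ge2$. Then \eqref{eq:sys} has a global smooth solution whose orbit is compact in $\cX$, although Assumption~\ref{ass} holds for large $a_\infty$.
\end{proposition}

\begin{proof}
We have $\Delta\log g_\infty=0$, and $\Lambda_1\to\infty$ as $a_\infty\to\infty$. A solution is given by
\[
v=0,\qquad \pi=0,\qquad y=\Big(X_1,\ 1+\int_1^{X_2}g^2\Big),\qquad p=g^2.
\]
It remains to show $\mu>0$. In Eulerian variables $\partial_2p=-2a$, and $p=1$ on the upper boundary. For divergence free $\vp\in H^1_\Gamma$, integration by parts in $\int(p-1)\det\nabla\vp$ gives
\[
Q(\vp)=\int_{O_s}(g+g^{-1})^2(\partial_1\vp_1)^2+(g\,\partial_2\vp_1+g^{-1}\partial_1\vp_2)^2\,dx+2a\int_{y(\Gamma_s)}\vp_2^2.
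\]
Korn's inequality for $(g\vp_1,g^{-1}\vp_2)$ yields $\norm{\vp}_{H^1}^2\le C(Q(\vp)+\norm{\vp}^2)$. If $Q(\vp)=0$, then $\partial_2\vp_2=0$, so $\vp_2=0$. It follows that $\partial_2\vp_1=0$, so $\vp=0$. The usual compactness argument gives $\mu>0$.
\end{proof}

\end{document}
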